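# Two equal rows and two equal columns: a short proof of the Lazar–Wachs conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lazar and Wachs conjectured that the number of cycles has the same distribution on D-permutations as on permutations with only even-odd drops. Pan and Zeng proved this with continued fractions, and Lin and Yan proved it with a bijection. We prove its strongest form by observing that one 0/1 matrix has two equal rows and another has two equal columns. In an independent section we give short, complete proofs of Pan and Zeng's eight-variable continued fraction and of their γ-expansion and factorization theorems.

## 1. The theorem and its earlier proofs

Let $A$ be a nonempty finite set of positive integers. A permutation $\sigma$ of $A$ is

- a **D-permutation** if $\sigma(u)\ge u$ for odd $u$ and $\sigma(u)\le u$ for even $u$;
- an **E-permutation** if every *drop* $u>\sigma(u)$ has $u$ even and $\sigma(u)$ odd.

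The *cycle support* of $\sigma$ is the partition of $A$ into the orbits of $\sigma$, and $\operatorname{cyc}\sigma$ is the number of orbits. A D- or E-permutation with one orbit is a *D-cycle* or *E-cycle* on $A$. Write $\mathfrak D_{2n}$ and $\mathcal E_{2n}$ for the sets of D- and E-permutations of $[2n]$. The Genocchi numbers are defined by $\sum_{n\ge1}G_{2n}x^{2n}/(2n)!=x\tan(x/2)$.

**Theorem 1.** *For every $A$ and every partition $\pi$ of $A$, there are as many D-permutations as E-permutations with cycle support $\pi$. In particular,*

$$
\sum_{\sigma\in\mathcal E_{2n}}z^{\operatorname{cyc}\sigma}=\sum_{\sigma\in\mathfrak D_{2n}}z^{\operatorname{cyc}\sigma},\tag{1}
$$

*and the number of E-cycles on $[2n]$ is $G_{2n}$.*

This was conjectured by Lazar and Wachs [LW, Conjectures 6.4 and 6.5]. The earlier proofs are as follows.

- **Pan and Zeng** [PZ, Theorem 9] proved (1) by computing a continued fraction for each side. The left side uses Foata's transformation, a bijection to labelled Motzkin paths, and Flajolet's lemma. The right side uses the Lazar–Wachs bijection to surjective pistols and a six-variable continued fraction of Randrianarivony and Zeng. (The $G_{2n+2}$ in the arXiv statement is a misprint for $G_{2n}$.)
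- **Lin and Yan** [LY] independently proved all of Theorem 1, together with a multiset version. Theirs is the simplest earlier proof that I know. It moves each even cyclic double ascent of an E-cycle forward to just before the next smaller letter. One must then verify that the order of the moves is irrelevant, that the result is a D-cycle, and that backward moves invert the map. These steps are stated there as observations or routine checks.
- **Chern** [C] proved the Genocchi count using a generating tree and partial differential equations. **Yuan, Fang, Fu and Li** [YFFL] obtained it from a Seidel-like triangle.

**What is new.** The proof in Section 2 constructs no map between the two families and computes no generating function. It never examines the peaks, valleys or double ascents of a cycle. Its only tools are the definition of the determinant and the vanishing of a determinant with a repeated row or column.

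The principle that principal minors determine cycle counts is standard (see [LS, Proposition 4]), and the one line of it that we need is proved below. The new observation, to my knowledge, is that D- and E-permutations have the same principal minors for an immediate reason. The proof is not bijective.

Section 3 shows that the same observation yields Lin and Yan's multiset equality and the Lazar–Wachs chromatic polynomial formula. Section 4 proves the other three main theorems of [PZ]. Neither section is needed for Theorem 1.

## 2. Proof of Theorem 1

Define 0/1 matrices $D_A$ and $E_A$, with rows $u$ and columns $v$ indexed by $A$, by

$$
\begin{aligned}
D_A(u,v)=1&\iff (u\text{ odd and }v\ge u)\ \text{ or }\ (u\text{ even and }v\le u),\\
E_A(u,v)=1&\iff v\ge u\ \text{ or }\ (u\text{ even and }v\text{ odd}).
\end{aligned}
$$

The nonzero terms of $\det D_A$ are indexed by the D-permutations, and those of $\det E_A$ by the E-permutations.

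Let $d(B)$ and $e(B)$ be the numbers of D-cycles and E-cycles on a set $B$. There are $\prod_{B\in\pi}d(B)$ D-permutations and $\prod_{B\in\pi}e(B)$ E-permutations with cycle support $\pi$, so it suffices to prove that $d=e$. All these permutations have sign $(-1)^{|A|-|\pi|}$. Summing over the partitions $\pi$ of $A$ gives

$$
\det D_A-\det E_A=\sum_{\pi}(-1)^{|A|-|\pi|}\Big(\prod_{B\in\pi}d(B)-\prod_{B\in\pi}e(B)\Big).\tag{2}
$$

Suppose that $A$ is a smallest set with $d(A)\ne e(A)$. Exactly one term of (2) is then nonzero, namely that of $\pi=\{A\}$. Hence $\det D_A\ne\det E_A$.

Since $d=e=1$ on singletons, $|A|\ge2$. Also $A$ carries a D-cycle or an E-cycle. In either case the definition forces $\min A$ to be odd and $\max A$ to be even, because neither is a fixed point. Let $j$ be the least even element of $A$, and let $i$ be the element of $A$ just before $j$. The elements below $j$ are all odd. Therefore:

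- **In $E_A$, rows $\min A$ and $j$ are equal.** Both consist entirely of ones.
- **In $D_A$, columns $i$ and $j$ are equal.** Both have a one in row $u$ exactly when $u$ is even or $u<j$.

So $\det D_A=0=\det E_A$, a contradiction. This proves the first assertion, and (1) follows by summing over $\pi$.

It remains to identify $e([2n])=d([2n])$. As in [LW], [LY] and (through [LW]) [PZ], we use Dumont's classical description of the Genocchi numbers [D, Section 6]: $G_{2n}$ is the number of permutations $w_1\cdots w_{2n-1}$ of $[2n-1]$ such that, for each $k\le 2n-2$, we have $w_k>w_{k+1}$ if and only if $w_k$ is even. Such a word must end in $2n-1$. The cycles $(w_1,\dots,w_{2n-1},2n)$ are therefore exactly the D-cycles on $[2n]$. ∎

**Example.** For $A=\{1,3,4,5,6\}$ we have $i=3$ and $j=4$, and

$$
D_A=\begin{pmatrix}
1&\mathbf1&\mathbf1&1&1\\
0&\mathbf1&\mathbf1&1&1\\
1&\mathbf1&\mathbf1&0&0\\
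0&\mathbf0&\mathbf0&1&1\\
1&\mathbf1&\mathbf1&1&1
\end{pmatrix},\qquad
E_A=\begin{pmatrix}
\mathbf1&\mathbf1&\mathbf1&\mathbf1&\mathbf1\\
0&1&1&1&1\\
\mathbf1&\mathbf1&\mathbf1&\mathbf1&\mathbf1\\
0&0&0&1&1\\
1&1&0&1&1
\end{pmatrix}.
$$

## 3. Two further consequences of the same determinants

Let $\Gamma_A$ be the graph on $A$ that joins each odd element to every larger even element. We now allow $A=\varnothing$, with determinant $1$. Then

$$
\det D_A=\det E_A=\begin{cases}1&\text{if }\Gamma_A\text{ has no edge},\\0&\text{otherwise.}\end{cases}\tag{3}
$$

Indeed, an even minimum of $A$ is isolated in $\Gamma_A$ and is fixed by every D- or E-permutation, so it may be deleted. Repeat this as long as possible. If no even element remains, there is no edge and both matrices are unitriangular. Otherwise there is an edge, and the two observations in Section 2 show that both determinants vanish.

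**Corollary 2.** *Summed over either the D-permutations or the E-permutations of $A$, the polynomial $\sum_\sigma\operatorname{sgn}(\sigma)z^{\operatorname{cyc}\sigma}$ is the chromatic polynomial of $\Gamma_A$.*

*Proof.* For a positive integer $z$, the number $z^{\operatorname{cyc}\sigma}$ counts the maps $f:A\to[z]$ that are constant on the cycles of $\sigma$. Exchanging the sums gives $\sum_f\prod_{c=1}^z\det D_{f^{-1}(c)}$, or the same expression with $E$. By (3), this counts the proper colourings of $\Gamma_A$. ∎

Lazar and Wachs proved the D case using broken circuits and a bijection with forests. The E case is related to known expansions for incomparability graphs; see [LW, Section 6] and [MS].

A *cycle on a multiset* is a circular arrangement of its elements, up to rotation. Let $A$ be the underlying set. The cycle is a D-cycle if $D_A(u,v)=1$ whenever $v$ immediately follows $u$. E-cycles are defined in the same way using $E_A$.

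**Corollary 3** (Lin–Yan). *Every nonempty finite multiset of positive integers carries as many D-cycles as E-cycles.*

*Proof.* Let $Z=\operatorname{diag}(z_u)_{u\in A}$, where the $z_u$ are indeterminates. For every $k\ge1$, the matrices $Z^kD_A$ and $Z^kE_A$ have the same principal minors, by (3). So they have the same characteristic polynomial, and their powers have the same traces. By Burnside's lemma, the generating polynomial of the D-cycles of length $m$, counted by content, is

$$
\frac1m\sum_{k\mid m}\varphi(k)\operatorname{tr}\big((Z^kD_A)^{m/k}\big),
$$

where $\varphi$ is Euler's totient. The same formula with $E_A$ counts E-cycles. ∎

## 4. The continued fraction and the γ-coefficients

Pan and Zeng's continued fraction is no longer needed for (1), but it records statistics that (1) does not. We prove it here, together with their two theorems on γ-coefficients.

The underlying idea is Françon–Viennot insertion [FV], as in [PZ], and I claim no novelty for it. Inserting one letter at a time, with a weight on each letter, removes the need for path diagrams and a separate signature lemma. The group action of [PZ, Section 6] is replaced by the one-line identity (5).

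### Statement

A *descent* of a word is an adjacent pair $uv$ with $u>v$. We call $u$ its *top* and $v$ its *bottom*. Let $\mathcal X_{2n}$ be the set of permutations of $[2n]$, written as words, in which every top is even and every bottom is odd.

For a letter $i$, let $l(i)$ and $r(i)$ count the descents $uv$ with $u>i>v$ that lie to the left and to the right of $i$, respectively. The sums $l(\sigma)=\sum_i l(i)$ and $r(\sigma)=\sum_i r(i)$ are the pattern statistics (31-2) and (2-31). By a *pair* we mean a set $\{2j-1,2j\}$. It is a *domino* if $2j-1$ is a bottom and $2j$ is a top.

The weight of a letter $i$ is $p^{r(i)}q^{l(i)}$, multiplied by

- $a$ (for even $i$) or $\bar a$ (for odd $i$) if $i$ is a left-to-right maximum;
- $b$ (for odd $i$) or $\bar b$ (for even $i$) if $i$ is a right-to-left minimum;
- $t$ if $i$ is a top, and a further $y$ if this top belongs to a domino.

The weight of a word is the product of the weights of its letters. The total weight $X_n$ of $\mathcal X_{2n}$ is the eight-variable polynomial of [PZ], with $X_0=1$.

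Put $[f,0,g]=0$, $[f,1,g]=fg$, and

$$
[f,k,g]=fp^{k-1}+\sum_{i=1}^{k-2}p^{k-1-i}q^i+gq^{k-1}\qquad(k\ge2).
$$

The brackets $[a,k]_{p,q}$ and $[b,k]_{q,p}$ of [PZ] are $[a,k,1]$ and $[1,k,b]$. Set

$$
\begin{aligned}
L_k&=[\bar a,k,b]\,[a,k,\bar b],&\qquad L'_k&=ty\,[1,k,b]\,[a,k,1],\\
U_k&=[1,k,b]\,[a,k+1,\bar b],& V_k&=t\,[\bar a,k,b]\,[a,k-1,1].
\end{aligned}
$$

Following [PZ], let

$$
s(i)=\#\{\text{bottoms}<i\}-\#\{\text{tops}<i\}+\begin{cases}0&\text{if }i\text{ is a top},\\1&\text{otherwise.}\end{cases}
$$

If a pair contains a bottom or a top but not both, then its two values of $s$ are consecutive integers. Call the letter with even $s$ its *distinguished* letter. A permutation in $\mathcal X_{2n}$ without dominoes is *normalized* if the distinguished letter has even $l$ in every pair containing a bottom, and even $r$ in every pair containing a top. This restates [PZ, Definition 11].

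**Theorem 4** ([PZ, Theorems 4, 10 and 13]).

**(a)** *With $\beta_k=L_k+L'_k$ and $\lambda_k=U_kV_{k+1}$,*

$$
\sum_{n\ge0}X_nx^n=\cfrac1{1-\beta_1x-\cfrac{\lambda_1x^2}{1-\beta_2x-\cfrac{\lambda_2x^2}{\ddots}}}.
$$

**(b)** *Let $\bar a=\bar b=1$, and let $t^d\gamma_{n,d}$ be the total weight of the permutations in $\mathcal X_{2n}$ with $d$ descents and no domino. Then*

$$
X_n=\sum_{d=0}^{\lfloor n/2\rfloor}\gamma_{n,d}\,t^d(1+ty)^{n-2d}.
$$

**(c)** *If also $a=b=1$, then*

$$
\gamma_{n,d}=(p+q)^{2d}\sum_\sigma p^{r(\sigma)-d}q^{l(\sigma)-d},
$$

*where the sum is over the normalized $\sigma\in\mathcal X_{2n}$ with $d$ descents.*

### Proof

Introduce a letter $\infty$, declared even and larger than every integer. Let $W_m$ be the set of words that contain each of $1,\dots,m$ once, together with copies of $\infty$, and satisfy three conditions:

- the last letter is $\infty$;
- no two copies of $\infty$ are adjacent;
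- every top is even and every bottom is odd.

Weight the finite letters as above, and give $\infty$ weight $1$. Then $W_0=\{\infty\}$. The words in $W_{2n}$ with a single $\infty$ are the words $\sigma\infty$ with $\sigma\in\mathcal X_{2n}$, and their total weight is $X_n$.

**Inserting one letter.** In a word of $W_m$, merge $m$ and any adjacent copies of $\infty$ into a single $\infty$. This gives a word of $W_{m-1}$. Conversely, an odd $m$ cannot be a top, an even $m$ cannot be a bottom, and $m$ cannot be last. Hence every word of $W_m$ arises exactly once by replacing one $\infty$ in a word of $W_{m-1}$ with

- $m\,\infty$, for $m$ of either parity, in which case $m$ is neither a top nor a bottom;
- $\infty\,m\,\infty$, for odd $m$, in which case $m$ is a bottom;
- $m$, for even $m$ and a nonfinal $\infty$, in which case $m$ is a top.

Each such replacement does give a word of $W_m$. For a letter $i<m$, it substitutes a nonempty string of larger letters for one larger letter. This changes neither $l(i)$ nor $r(i)$, nor whether $i$ is a top, a bottom, a left-to-right maximum or a right-to-left minimum. So all the old weights are preserved.

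Suppose that the old word has $k$ copies of $\infty$ and that we replace the $h$-th from the left. By the list above,

$$
k=1+\#\{\text{bottoms}<m\}-\#\{\text{tops}<m\}.
$$

Every nonfinal $\infty$ of the old word is followed by a letter smaller than $m$. Thus $l(m)=h-1$, while $r(m)=k-h-1$ if $m$ is a top and $r(m)=k-h$ otherwise. For each kind of replacement, the choices of $h$ therefore correspond bijectively to the solutions of

$$
l(m)+r(m)=s(m)-1,\qquad l(m),\,r(m)\ge0.\tag{4}
$$

Moreover, $m$ is a left-to-right maximum exactly when $l(m)=0$ and $m$ is not a bottom. It is a right-to-left minimum exactly when $r(m)=0$ and $m$ is not a top.

Summing the weight of $m$ over (4) gives one bracket. Inserting $2j-1$ and then $2j$ into a word with $k$ copies of $\infty$ thus gives the following table.

| Type | $2j-1$ a bottom? | $2j$ a top? | Factor from $2j-1$ | Factor from $2j$ | Copies of $\infty$ afterwards |
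|---|---|---|---|---|---|
| $L$ | no | no | $[\bar a,k,b]$ | $[a,k,\bar b]$ | $k$ |
| $L'$ | yes | yes | $[1,k,b]$ | $ty\,[a,k,1]$ | $k$ |
| $U$ | yes | no | $[1,k,b]$ | $[a,k+1,\bar b]$ | $k+1$ |
| $V$ | no | yes | $[\bar a,k,b]$ | $t\,[a,k-1,1]$ | $k-1$ |

The four products are $L_k$, $L'_k$, $U_k$ and $V_k$.

**Part (a).** Let $F_k$ be the power series whose coefficient of $x^n$ is the total weight of the words in $W_{2n}$ with $k$ copies of $\infty$. Then $F_1=\sum_nX_nx^n$, and the table gives

$$
F_1=1+x(\beta_1F_1+V_2F_2),\qquad F_k=x(U_{k-1}F_{k-1}+\beta_kF_k+V_{k+1}F_{k+1})\quad(k\ge2).
$$

The lowest term of $F_k$ is $U_1\cdots U_{k-1}x^{k-1}$. So $R_1=F_1$ and $R_k=F_k/(xU_{k-1}F_{k-1})$, for $k\ge2$, are power series with constant term $1$ over the field of rational functions in the eight variables. Dividing the $k$-th equation by $F_k$ gives

$$
R_k=\frac1{1-\beta_kx-\lambda_kx^2R_{k+1}}.
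$$

Iterating proves (a).

**Part (b).** Fix which pairs have type $U$ and which have type $V$. We start and end with one $\infty$, so there are equally many of each, say $d$. Each of the other $n-2d$ pairs leaves $k$ unchanged and contributes $L_k+L'_k$, which equals $(1+ty)L_k$ when $\bar a=\bar b=1$. Choosing type $L$ at all of them gives exactly the permutations without dominoes, and these have $d$ descents. Summing over the choices of the $U$ and $V$ pairs proves (b).

**Part (c).** Fix the types of all pairs, with $d$ of type $U$, $d$ of type $V$, and none of type $L'$. This fixes every $s(i)$. The permutations with these types correspond to independent choices of a solution of (4) for each letter. For even $s$, pairing consecutive terms gives

$$
\sum_{l+r=s-1}p^rq^l=\frac{p+q}{p}\sum_{\substack{l+r=s-1\\ l\text{ even}}}p^rq^l=\frac{p+q}{q}\sum_{\substack{l+r=s-1\\ r\text{ even}}}p^rq^l.\tag{5}
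$$

Use the first form at the distinguished letter of each $U$ pair, and the second at that of each $V$ pair. This restricts the sum to normalized permutations and extracts the factor $(p+q)^{2d}/(pq)^d$. Summing over the types proves (c). ∎
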